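# Tight Approximations for Single-Allocation Hub Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximability of single-allocation hub location when the costs between hubs form a metric that is at most $\alpha$ times the underlying distance. The optimal factor for $p$-Hub Median is $(1+\alpha)(1+2/e)$. With opening costs it is the root of $\gamma=(1+\alpha)(1+2e^{-\gamma})$, and with fixed hubs it is $1+\alpha$. The lower bounds assume only $\mathrm P\ne\mathrm{NP}$.

## 1 Introduction

How much harder does a location problem become when its clients must be connected to one another? Hub location, introduced by O'Kelly [OKe87], asks this for airline, postal and communication networks. We open some *hubs* and allocate each *terminal* $u$ to a single hub $h_u$. A demand between $u$ and $v$ then pays
$$d(u,h_u)+c(h_u,h_v)+d(h_v,v).$$
Here $d$ is the underlying metric, and $c$ is a metric on the hubs with $c\le\alpha d$ for a discount factor $\alpha\in(0,1]$. The discount may vary from link to link. We call the special case $c=\alpha d$ a *uniform discount*. In $p$-Hub Median we may open at most $p$ hubs.

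Although these problems have a large literature [Cam96, AK08], their approximability has remained open. Benedito and Pedrosa [BP19] obtained the factor $6.35$ for $p$-Hub Median and $2.48$ for the version with opening costs. For fixed hubs, Iwasa, Saito and Matsui [ISM09] gave a randomized $2$-approximation. To our knowledge, the best lower bounds were those inherited from $k$-Median and Facility Location, namely $1+2/e$ and $1.463$ [GK99].

Those two bounds have recently been matched for $k$-Median and Facility Location themselves [OAI26, HMM26]. This does not settle hub location. For instance, solving $k$-Median and allocating each terminal to its nearest hub guarantees only $3+4/e\approx4.47$ when $\alpha=1$.

**Our Results.** Throughout, $\alpha\in(0,1]$ is a fixed rational. We first give an algorithm.

**Theorem 1.1 (Algorithm for $p$-Hub Median).** *For every $\varepsilon>0$, $p$-Hub Median has a deterministic polynomial-time $\big((1+\alpha)(1+2/e)+\varepsilon\big)$-approximation.*

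The factor is a product of two losses, one from choosing the hubs and one from allocating the terminals. Our main result shows that both losses are unavoidable and that they do multiply.

**Theorem 1.2 (Hardness).** *For every $\varepsilon>0$, it is NP-hard to approximate $p$-Hub Median within $(1+\alpha)(1+2/e)-\varepsilon$.*

For $\alpha=1$ the threshold is therefore $2+4/e\approx3.472$.

**Opening costs.** Let $\gamma_\alpha$ be the root of $\gamma=(1+\alpha)(1+2e^{-\gamma})$. For example, $\gamma_1\approx2.373$.

**Theorem 1.3 (Opening costs).** *For every $\varepsilon>0$, hub location with opening costs has a polynomial-time $(\gamma_\alpha+\varepsilon)$-approximation, and it is NP-hard to approximate within $\gamma_\alpha-\varepsilon$.*

**Fixed hubs.** When all hubs are already open, the factor $2$ of [ISM09] turns out to be optimal.

**Theorem 1.4 (Fixed hubs).** *Hub allocation has a deterministic polynomial-time $(1+\alpha)$-approximation. For every $\varepsilon>0$ it is NP-hard to approximate within $1+\alpha-\varepsilon$, even with a uniform discount.*

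**Uniform discounts.** The instances behind Theorem 1.2 and the lower bound of Theorem 1.3 use non-uniform discounts. For a uniform discount we do not determine the threshold of either problem. We do show that $p$-Hub Median remains strictly harder than $k$-Median.

**Theorem 1.5 (Uniform discount).** *For every $\varepsilon>0$, it is NP-hard to approximate $p$-Hub Median with $c=\alpha d$ within $1+\frac2e+\frac{\alpha}{1+\alpha}-\varepsilon$.*

**Roadmap.** Section 2 proves Theorem 1.1, and Section 3 proves Theorem 1.2. Appendix B proves the other three theorems. Appendices A and C contain deferred proofs.

### 1.1 Our Techniques

The algorithm replaces the objective by a sum of terms that each depend on the hub of a single terminal. This loses a factor $1+\alpha$. The new terms satisfy the triangle inequality, so what remains is an instance of metric $k$-Median.

For hardness, we start from the instances of Guha and Khuller [GK99]. There, a $1/e$ fraction of the terminals must travel distance $3$ instead of $1$. We want the inter-hub leg to repeat this detour, so that for almost every demand
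$$c(h_u,h_v)\ge\alpha\big(d(u,h_u)+d(v,h_v)\big).$$
In a good solution, on the other hand, the inter-hub leg should be almost free.

We therefore add very short links between hubs that are consistent with a constraint satisfaction problem. The danger is that short links chain together into shortcuts. Two devices prevent this:

- Each hub carries an assignment to a whole ball of variables, as in Dinur's graph powering [Din07]. A short chain of links then cannot change the value at the centre.
- We replace the instance by a random sparse blow-up that is locally a tree. A route between two hubs must then retrace the paths by which the two terminals reached them.

### 1.2 Related Work

With fixed hubs, the problem is a special case of metric labeling [KT02]. It is NP-hard already for three hubs [SP00], and special hub networks have been studied by Kuroki and Matsui [KM19]. Chuzhoy and Naor [CN07] ruled out constant factors for general metric labeling. Their instances, like ours, keep different labels of one variable far apart.

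The closest algorithmic work is [BP19] and the work of Jost [Jos23]. Jost treats *multiple* allocation with a uniform discount by reducing it to $k$-Median and Facility Location. His reduction folds the other endpoint of a demand into the connection cost. Ours uses the same idea, adapted to single allocation and to a general hub metric.

Our algorithms call the algorithms of two recent preprints [OAI26, HMM26] as black boxes. The hardness results do not depend on them.

### 1.3 Preliminaries

An instance consists of:

- a finite pseudometric space $(X,d)$;
- terminals $T\subseteq X$ and candidate hubs $H\subseteq X$;
- a pseudometric $c$ on $H$ with $c\le\alpha d$;
- a multiset $Q$ of *demands*, which are pairs of terminals.

As in the threshold results for $k$-Median, the candidate set $H$ is part of the input and need not equal $T$. We assume that every terminal occurs in some demand.

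An *allocation* is a map $h:T\to H$, and it *uses* the hubs in its image. The cost of a demand $q=(u,v)$ is
$$\operatorname{cost}(q)=d(u,h_u)+c(h_u,h_v)+d(h_v,v),$$
and $\operatorname{cost}(h)=\sum_{q\in Q}\operatorname{cost}(q)$.

In *$p$-Hub Median*, we minimize $\operatorname{cost}(h)$ over allocations that use at most $p$ hubs. In *hub location with opening costs*, there is no bound $p$, but each hub has a price that is paid if it is used. In *hub allocation*, there is neither a bound nor a price.

## 2 The Approximation Algorithm

### 2.1 The Intuition

The only difference from $k$-Median is the term $c(h_u,h_v)$, which couples two decisions. We estimate it without knowing $h_v$. For a terminal $v$ and a hub $g$, let
$$\varphi_v(g)=\min_{g'\in H}\big(c(g,g')+\alpha\,d(g',v)\big).$$
This is the cost of reaching $v$ from $g$ if we may leave the hub network anywhere and the last leg is also discounted. The error of the estimate is at most $\alpha\,d(v,h_v)$, which we can charge to $v$.

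**Claim 2.1.** *For all $v\in T$ and $g,g'\in H$:*

1. $|\varphi_v(g)-\varphi_v(g')|\le c(g,g')$;
2. $c(g,g')\le\varphi_v(g)+\varphi_v(g')$;
3. $|\varphi_v(g)-c(g,g')|\le\alpha\,d(v,g')$.

*Proof.* Item 1 follows from the triangle inequality for $c$.

For item 2, let $i$ and $i'$ attain the minima that define $\varphi_v(g)$ and $\varphi_v(g')$. Then $c(i,i')\le\alpha d(i,v)+\alpha d(v,i')$. Substitute this into $c(g,g')\le c(g,i)+c(i,i')+c(i',g')$.

For item 3, the definition gives $\varphi_v(g)\le c(g,g')+\alpha d(g',v)$. The other direction follows from item 2 and $\varphi_v(g')\le\alpha d(g',v)$. ∎

### 2.2 Reduction to $k$-Median

Each demand $(u,v)$ contributes $v$ to a multiset $\Gamma(u)$, and contributes $u$ to $\Gamma(v)$. Let $w_u=|\Gamma(u)|$, and define
$$D(u,g)=\Big(1+\frac\alpha2\Big)d(u,g)+\frac1{2w_u}\sum_{v\in\Gamma(u)}\varphi_v(g),\qquad \Phi(h)=\sum_{u\in T}w_u\,D(u,h_u).$$

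> **Algorithm 2.1**
> 1. Form a $k$-Median instance with $k=p$, facilities $H$, and $w_u$ clients for each terminal $u$. The client–facility distances are given by $D$.
> 2. Compute an approximate solution $S$.
> 3. Allocate each terminal $u$ to a hub $g\in S$ that minimizes $D(u,g)$.

Step 1 produces a metric instance, as we verify in Appendix A.

**Claim 2.2 (Metricity).** *There is a polynomial-time computable pseudometric on the disjoint union of $T$ and $H$ in which the distance between $u\in T$ and $g\in H$ is $D(u,g)$.*

#### 2.2.1 Approximation Ratio

**Lemma 2.3.** *Every allocation satisfies $\operatorname{cost}(h)\le\Phi(h)\le(1+\alpha)\operatorname{cost}(h)$.*

*Proof.* Fix a demand $q=(u,v)$, and put $s=d(u,h_u)+d(v,h_v)$. Its contribution to $\Phi(h)$ is
$$\Big(1+\frac\alpha2\Big)s+\frac{\varphi_v(h_u)+\varphi_u(h_v)}2 .$$
By item 3 of Claim 2.1, the second term differs from $c(h_u,h_v)$ by at most $\alpha s/2$. So the contribution lies between $\operatorname{cost}(q)$ and $\operatorname{cost}(q)+\alpha s$. Finally, $s\le\operatorname{cost}(q)$. ∎

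#### 2.2.2 Putting it all together

**Theorem 2.4 ([OAI26]).** *For every fixed $\varepsilon>0$, $k$-Median on finite rational metrics with specified candidate facilities has a deterministic polynomial-time $(1+2/e+\varepsilon)$-approximation.*

Zero distances cause no difficulty. We can scale the distances to integers and add $\varepsilon/(2|Q|)$ to every distance between distinct points. This changes the ratio by $O(\varepsilon)$.

*Proof of Theorem 1.1.* Let $h^\star$ be optimal. The hubs it uses form a $k$-Median solution of cost at most $\Phi(h^\star)$. If step 2 uses a $\rho$-approximation, the output $h$ therefore satisfies
$$\operatorname{cost}(h)\le\Phi(h)\le\rho\,\Phi(h^\star)\le\rho(1+\alpha)\operatorname{cost}(h^\star).$$
Now apply Theorem 2.4. ∎

Alternatively, step 2 can use the randomized $(1+2/e+\varepsilon)$-approximation of Cohen-Addad, Gupta, Kumar, Lee and Li [CGKLL19]. This gives the same factor in time $f(p,\varepsilon)\,n^{O(1)}$, without relying on [OAI26].

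## 3 NP-Hardness of $p$-Hub Median

Theorem 1.2 is the case $\beta=1$ of the following proposition. In this section, $O(\cdot)$ hides absolute constants.

**Proposition 3.1.** *For every rational $\varepsilon\in(0,1)$, a deterministic polynomial-time reduction maps a 3-SAT formula to an instance with $m$ demands and an integer $p$, with the following properties.*

- *(Completeness) If the formula is satisfiable, some allocation uses at most $p$ hubs and costs at most $(2+\varepsilon)m$.*
- *(Soundness) Otherwise, for every $\beta\ge0$, each allocation that uses at most $\beta p$ hubs costs at least $\big(2(1+\alpha)(1+2e^{-\beta})-O(\varepsilon)\big)m$.*

### 3.1 Two Gap Problems from Label Cover

We start from a labeling problem and a covering problem. Both are standard, and Appendix C derives them in the form we need.

**Lemma 3.2.** *For every $\varepsilon>0$, a polynomial-time reduction maps a 3-SAT formula to*

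- *a regular bipartite multigraph $G=(Y,E)$ with a constraint $\Pi_f\subseteq\Sigma\times\Sigma$ on each edge $f$, and*
- *a family $\mathcal S$ of subsets of a universe $U$, together with an integer $k$.*

*The degree of $G$, the size of $\Sigma$, the set sizes and the element frequencies are bounded in terms of $\varepsilon$. Moreover:*

- *(Completeness) If the formula is satisfiable, some labeling $Y\to\Sigma$ satisfies all constraints, and some $k$ sets cover $U$.*
- *(Soundness) Otherwise, every labeling satisfies at most an $\varepsilon$ fraction of the constraints. Also, for every $\ell\ge0$, any $\ell$ sets leave at least $(e^{-\ell/k}-\varepsilon)|U|$ elements uncovered.*

Fix the constants
$$L=14,\qquad t=\lceil L/\varepsilon\rceil,\qquad R=4(L+t)+1 .$$

A *view* with *centre* $y\in Y$ assigns a label to every vertex within distance $t$ of $y$. There are only constantly many views per centre. Two views are *compatible* if all of the following hold:

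- their centres are adjacent in $G$;
- they agree wherever both are defined;
- each satisfies all constraints on the edges at its own centre.

**Claim 3.3 (Rigidity).** *Let $\tau_0,\dots,\tau_j$ be views with $j\le t$, such that consecutive views are compatible. Let $y$ and $y'$ be the centres of $\tau_0$ and $\tau_j$.*

1. *If $y=y'$, then $\tau_0(y)=\tau_j(y)$.*
2. *If $f=yy'$ is an edge, then the labels $\tau_0(y)$ and $\tau_j(y')$ satisfy $\Pi_f$.*

*Proof.* Every centre in the sequence is within distance $t$ of both $y$ and $y'$. So all the views are defined at $y$ and $y'$, and they all agree there. This gives item 1. In item 2 we have $j\ge1$, so $\tau_0$ satisfies $\Pi_f$, and $\tau_0(y')=\tau_j(y')$. ∎

### 3.2 A Locally Tree-Like Incidence Graph

We build a graph $J$ whose nodes are *sites*, *terminals* and *demands*. Each node has a type.

| Node | Types | Copies per type |
|---|---|---|
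| site | $(y,\sigma,S)\in Y\times\Sigma\times\mathcal S$ | $\Lambda$ |
| terminal | $(y,x)\in Y\times U$ | $K_1\Lambda$ |
| demand | $(f,x)\in E\times U$ | $K_2\Lambda$ |

The terminal type $(y,x)$ is *incident* with every site type $(y,\sigma,S)$ such that $x\in S$. If $f=yy'$, the demand type $(f,x)$ is incident with the terminal types $(y,x)$ and $(y',x)$. The resulting graph on types has bounded degree.

Each terminal chooses exactly one site of each incident site type. Each demand chooses exactly one terminal of each of its two incident types, and these are its endpoints. The choices are the edges of $J$.

We want the choices to behave as if they were random.

- A **terminal type is good** if the following holds for every set $Z$ of sites. Let $z_\theta$ be the fraction of the sites of type $\theta$ that lie in $Z$. Then the fraction of its terminals with no neighbour in $Z$ is at least $\prod_\theta(1-z_\theta)-\varepsilon$, where $\theta$ ranges over the incident site types.
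- A **demand type is good** if the following holds for every map $\psi$ from terminals to $\Sigma\times\{1,3\}$. The distribution of $(\psi(u),\psi(v))$ over its demands $(u,v)$ is within total variation distance $\varepsilon$ of the distribution obtained from independent uniform terminals of the two incident types.
- A **demand is good** if the nodes within distance $R$ of it induce a tree in $J$.

**Lemma 3.4.** *There are constants $K_1$, $K_2\ge2K_1/\varepsilon$ and $\Lambda$, depending only on $\varepsilon$, for which we can compute in polynomial time a graph $J$ with the following property. Among the terminal types, among the demand types, and among the demands, all but a $3\varepsilon$ fraction are good.*

The proof is in Appendix A. Set $p=|Y|k\Lambda$. The next lemma transfers both parts of the soundness of Lemma 3.2 to $J$.

**Lemma 3.5 (Averaging).** *Suppose the formula is unsatisfiable, and let $Z$ be a set of at most $\beta p$ sites. Give each terminal $u$ a label $\sigma_u\in\Sigma$ and a number $\hat a_u\in\{1,3\}$, such that $\hat a_u=3$ whenever $u$ has no neighbour in $Z$. Call a demand $(u,v)$ of type $(f,x)$ **violated** if $\sigma_u$ and $\sigma_v$ do not satisfy $\Pi_f$.*

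*Then all but a $5\varepsilon$ fraction of the demands are violated. Moreover, the average of $\hat a_u+\hat a_v$ over all demands is at least $2+4e^{-\beta}-O(\varepsilon)$.*

*Proof.* For each $y$, form a random family $\mathcal S_y$ as follows. Independently for every pair $(\sigma,S)$, add $S$ with probability $z_{(y,\sigma,S)}$. Since $|Z|\le\beta|Y|k\Lambda$, the average over $y$ of $\mathbb E|\mathcal S_y|$ is at most $\beta k$.

The probability that $\mathcal S_y$ misses $x$ is exactly the product $\prod_\theta(1-z_\theta)$ for the terminal type $(y,x)$. By Lemma 3.2 and Jensen's inequality, the average of this product over all $(y,x)$ is at least $e^{-\beta}-\varepsilon$. By Lemma 3.4, at least an $e^{-\beta}-5\varepsilon$ fraction of the terminals have no neighbour in $Z$. Hence $\hat a_u$ averages at least $1+2e^{-\beta}-10\varepsilon$ over the terminals.

Now consider an ideal experiment. Pick a uniform demand type $(f,x)$, and pick independent uniform terminals $u,v$ of its two incident types. Since $G$ is regular, $\mathbb E[\hat a_u+\hat a_v]$ is twice the average over the terminals.

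For fixed $x$, we can label each $y$ by the label of a random terminal of type $(y,x)$. This is a random labeling of $G$. So in the ideal experiment, $\sigma_u$ and $\sigma_v$ satisfy $\Pi_f$ with probability at most $\varepsilon$.

Finally, apply Lemma 3.4 with $\psi(u)=(\sigma_u,\hat a_u)$. For a uniform demand of $J$, the distribution of $(f,\psi(u),\psi(v))$ is within total variation distance $4\varepsilon$ of the ideal one. Both statements follow. ∎

### 3.3 The Hub Instance

The terminals and demands are those of $J$. A site $s$ of type $(y,\sigma,S)$ holds one hub $(s,\tau)$ for every view $\tau$ with centre $y$ and $\tau(y)=\sigma$. A terminal is *adjacent* to all hubs of the sites it chose.

We define two kinds of connection between hubs.

- A **switch** joins two hubs that are adjacent to a common terminal.
- A **link** of the demand $(u,v)$ joins a hub adjacent to $u$ and a hub adjacent to $v$, provided their sites have the same set $S$ and their views are compatible.

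Let $d$ be the shortest-path metric of the terminal–hub adjacency graph with unit lengths, truncated at $L$. Let $c$ be the shortest-path metric on the hubs in which switches have length $2\alpha$ and links have length $\varepsilon$, truncated at $\alpha L$.

If two hubs are at $d$-distance $2j<L$, they are joined by $j$ switches. Hence $c\le\alpha d$.

**Completeness.** Let $\sigma^\star$ satisfy all constraints, and let $\mathcal S^\star$ be a cover by $k$ sets. For every $y\in Y$ and $S\in\mathcal S^\star$, open one hub in each site of type $(y,\sigma^\star(y),S)$, namely the hub whose view is a restriction of $\sigma^\star$. This opens at most $p$ hubs.

For each element $x$, fix a set $S_x\in\mathcal S^\star$ that contains it. Allocate each terminal of type $(y,x)$ to the open hub in its chosen site of type $(y,\sigma^\star(y),S_x)$. The two hubs of every demand are then joined by a link, so every demand costs at most $2+\varepsilon$.

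### 3.4 Soundness

Fix an allocation $h$ that uses at most $\beta p$ hubs, and let $Z$ be the set of their sites. Put $a_u=d(u,h_u)$ and $\hat a_u=\min\{a_u,3\}$. Each $a_u$ is odd or equals $L$, so $\hat a_u\in\{1,3\}$. Also, $\hat a_u=3$ unless $u$ has a neighbour in $Z$.

If $a_u<L$, fix a shortest path from $u$ to $h_u$, and let $\sigma_u$ be the label in the type of the first site on it. Otherwise choose $\sigma_u$ arbitrarily.

**Lemma 3.6.** *Every good violated demand $q=(u,v)$ satisfies $\operatorname{cost}(q)\ge(1+\alpha)(\hat a_u+\hat a_v)$.*

*Proof.* The right side is at most $12$, so the claim holds if $a_u=L$ or $a_v=L$. It also holds if $c(h_u,h_v)=\alpha L$.

Otherwise, let $P$ be a shortest path of switches and links from $h_u$ to $h_v$. Its length is below $\alpha L$, so it has fewer than $7$ switches and at most $t$ links. We show that $P$ contains at least $(a_u+a_v)/2$ switches. This gives $c(h_u,h_v)\ge\alpha(a_u+a_v)$ and proves the lemma.

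*The tree path.* Write $a_u=2i+1$ and $a_v=2j+1$. Let $s_0,\dots,s_i$ be the sites on the fixed path from $u$, and let $s'_0,\dots,s'_j$ be those on the fixed path from $v$. A shortest path from a terminal visits no site twice, because hubs in one site have the same neighbours.

In $J$, follow the first path backwards to $u$, pass through $q$ to $v$, and then follow the second path. This is a non-backtracking walk inside the tree around $q$, so it is a path. Its sites, in order, are
$$s_i,\dots,s_0,\ s'_0,\dots,s'_j. \tag{1}$$

*The path $P$ visits these sites.* A switch corresponds to a walk site–terminal–site in $J$. A link corresponds to a walk site–terminal–demand–terminal–site. Neither walk has a site in its interior.

So $P$ gives a walk in $J$ from $s_i$ to $s'_j$, whose sites are exactly the sites of the hubs of $P$. By the choice of $R$, this walk stays inside the tree around $q$. It must therefore visit all the sites in (1), and its first visits occur in that order. These first visits mark off $i+j+1$ edge-disjoint pieces of $P$, each leading from one site in (1) to the next.

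*Every piece contains a switch.* Suppose some piece consists only of links. Then its two end sites have the same set $S$, and Claim 3.3 applies to its views. There are two cases.

- The two end sites are adjacent to a common terminal. Then they have the same $y$. By Claim 3.3 they also have the same label, and hence the same type. But they are distinct, and a terminal chooses only one site of each type. This is a contradiction.
- The two end sites are $s_0$ and $s'_0$. Then Claim 3.3 says that $\sigma_u$ and $\sigma_v$ satisfy the constraint of $q$. This contradicts the assumption that $q$ is violated.

Hence $P$ has at least $i+j+1=(a_u+a_v)/2$ switches. ∎

*Proof of Proposition 3.1.* Completeness was shown in Section 3.3. For soundness, Lemmas 3.4 and 3.5 show that all but an $8\varepsilon$ fraction of the demands are good and violated. Since $\hat a_u+\hat a_v\le6$, discarding the other demands loses only $O(\varepsilon)$ in the average. By Lemmas 3.5 and 3.6, the average cost of a demand is at least
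$$(1+\alpha)(2+4e^{-\beta})-O(\varepsilon).\qquad ∎$$

## A Omitted Proofs

*Proof of Claim 2.2.* Define a pseudometric on $H$ by $\mu=(1+\alpha/2)d+c/2$. The triangle inequality for $d$ and items 1 and 2 of Claim 2.1 give
$$|D(u,g)-D(u,g')|\le\mu(g,g')\le D(u,g)+D(u,g'). \tag{2}$$
Take shortest paths in the graph that has terminal–hub edges of length $D$ and hub–hub edges of length $\mu$.

Consider any path from a terminal $u$ to a hub $g$. By the right inequality in (2), we can bypass every interior terminal without lengthening the path. The resulting path has length at least $D(u,g')+\mu(g',g)$, where $g'$ is its first hub. By the left inequality, this is at least $D(u,g)$. ∎

*Proof of Lemma 3.4.* Make all choices independently and uniformly at random. Let $\Delta$ bound the degree of the graph on types. We first show that each object is bad with probability at most $\varepsilon$.

*Terminal types.* Only the at most $\Delta\Lambda$ sites of incident types matter. For fixed $Z$, the terminals avoid $Z$ independently, each with probability $\prod_\theta(1-z_\theta)$. By Hoeffding's inequality and a union bound, the type is bad with probability at most
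$$2^{\Delta\Lambda}e^{-2\varepsilon^2K_1\Lambda}.$$
For large $K_1$, this is at most $\varepsilon$ for all $\Lambda\ge1$.

*Demand types.* Let $N=2|\Sigma|$. There are $N^{2K_1\Lambda}$ relevant maps $\psi$, and $2^{N^2}$ events on the pair $(\psi(u),\psi(v))$. So the type is bad with probability at most
$$2\,N^{2K_1\Lambda}\,2^{N^2}e^{-2\varepsilon^2K_2\Lambda}.$$
For large $K_2\ge2K_1/\varepsilon$, this is at most $\varepsilon$ for all $\Lambda\ge1$.

*Demands.* Suppose a demand $q$ is bad. Take a breadth-first tree from $q$ and a non-tree edge within distance $R$. This edge and the tree paths to its ends form a connected subgraph that contains $q$ and has $j\le2R+1$ nodes and $j$ edges.

For each $j$, there are at most $C\Lambda^{j-1}$ possible subgraphs of this kind, where $C$ depends only on $\Delta$, $K_1$, $K_2$ and $R$. Each edge is one outcome of a choice among at least $\Lambda$ options. Different choices are independent, and different outcomes of one choice exclude each other. So each subgraph is present with probability at most $\Lambda^{-j}$.

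Thus $q$ is bad with probability at most $(2R+1)C/\Lambda$. This is at most $\varepsilon$ for large $\Lambda$.

*Derandomization.* The sum of the three bad fractions has expectation at most $3\varepsilon$. It is a weighted sum of polynomially many indicators. Since the graph on types has bounded degree, each indicator depends on constantly many choices, and each choice has constantly many outcomes. So all conditional expectations can be computed by enumeration. The method of conditional expectations then finds choices for which the sum is at most $3\varepsilon$. ∎

## B Extensions to Related Problems

### B.1 Opening Costs

Let $\gamma_0\approx1.463$ solve $\gamma=1+2e^{-\gamma}$. Metric Facility Location has a polynomial-time $\gamma_0$-approximation [HMM26, Theorem 1.1]. Combining it with cost scaling and greedy augmentation [MYZ06] gives the following; see also [HMM26, Section 2].

**Theorem B.1.** *For all fixed $\gamma\ge\gamma_0$ and $\varepsilon>0$, there is a polynomial-time algorithm for metric Facility Location with the following guarantee. For every solution with opening cost $F$ and connection cost $C$, the output costs at most $(\gamma+\varepsilon)F+(1+2e^{-\gamma}+\varepsilon)C$.*

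*Proof of Theorem 1.3.* Write $\gamma=\gamma_\alpha$, and note that $\gamma\ge\gamma_0$.

For the algorithm, apply Theorem B.1 to the distances $D$, with $w_u$ clients for each terminal $u$. Suppose the optimal allocation $h^\star$ has opening cost $F^\star$. By Lemma 2.3, the output has total cost at most
$$(\gamma+\varepsilon)F^\star+(1+2e^{-\gamma}+\varepsilon)(1+\alpha)\operatorname{cost}(h^\star).$$
Both coefficients are $\gamma+O(\varepsilon)$.

For hardness, take the instance of Proposition 3.1. Let $\kappa=2(1+\alpha)e^{-\gamma}$, and give every hub the opening cost $2\kappa m/p$. Replacing $\kappa$ by a nearby rational changes the ratio below arbitrarily little.

If the formula is satisfiable, the optimum is at most $(2\kappa+2+\varepsilon)m$. Otherwise, an allocation that uses $\beta p$ hubs has total cost at least
$$2m\big(\kappa\beta+(1+\alpha)(1+2e^{-\beta})\big)-O(\varepsilon)m .$$
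The bracket is convex in $\beta$, and its derivative vanishes at $\beta=\gamma$. Its value there is $\kappa\gamma+\gamma$. So the gap tends to $\gamma$ as $\varepsilon\to0$. ∎

### B.2 Fixed Hubs

*Proof of Theorem 1.4.* Allocating each $u$ to a hub that minimizes $D(u,\cdot)$ minimizes $\Phi$. By Lemma 2.3, this is a $(1+\alpha)$-approximation.

For hardness we need only the graph $G$ of Lemma 3.2. The terminals are $Y$, the demands are $E$, and the hubs are the views. Join each $y$ to the views with centre $y$ by edges of length $1$. Join compatible views by edges of length $\varepsilon$. Let $d$ be the shortest-path metric truncated at $L$, and let $c=\alpha d$.

If the formula is satisfiable, the restrictions of a satisfying labeling give cost at most $2+\varepsilon$ per demand.

Suppose it is unsatisfiable. Fix an allocation, and let $a_y=d(y,h_y)\ge1$. If $a_y<L$, let $\tau_y$ be the first view on a shortest path from $y$ to $h_y$. Otherwise, let $\tau_y$ be any view with centre $y$. The labeling $y\mapsto\tau_y(y)$ violates at least a $1-\varepsilon$ fraction of the edges.

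Consider a violated edge $yy'$. If $a_y$ or $a_{y'}$ equals $L$, this demand costs at least $L\ge2+2\alpha$. Assume that both are smaller.

A path of length less than $2$ between two views passes through no terminal and has at most $t$ edges. So Claim 3.3 gives $d(\tau_y,\tau_{y'})\ge2$. By the triangle inequality,
$$d(h_y,h_{y'})\ge2-(a_y-1)-(a_{y'}-1).$$
The demand therefore costs at least
$$a_y+a_{y'}+\alpha(4-a_y-a_{y'})\ge2+2\alpha,$$
where we used $\alpha\le1$ and $a_y+a_{y'}\ge2$. The gap tends to $1+\alpha$ as $\varepsilon\to0$. ∎

### B.3 Uniform Discounts

*Proof of Theorem 1.5.* Keep the hubs, terminals, demands and links of Section 3.3, and keep $p$. Now let $d$ be the shortest-path metric in which terminal–hub adjacencies have length $1$ and links have length $2$, truncated at $L$. Set $c=\alpha d$. Below $L$, terminal–hub distances are odd and hub–hub distances are even.

If the formula is satisfiable, the allocation of Section 3.3 costs at most $2+2\alpha$ per demand.

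Suppose it is unsatisfiable, and fix an allocation that uses at most $p$ hubs. Define $Z$, $a_u$, $\hat a_u$, the fixed paths and $\sigma_u$ as in Section 3.4, using the new metric. Lemma 3.5 applies with $\beta=1$.

Associate each link with one demand that it belongs to. Every path then gives a walk in $J$. Call a demand *spoiled* if the walk of some fixed path passes through it. Each fixed path has fewer than $7$ links, and $|T|/m\le2K_1/K_2\le\varepsilon$. So at most a $7\varepsilon$ fraction of the demands are spoiled.

We claim that every good, violated, unspoiled demand $q=(u,v)$ satisfies
$$\operatorname{cost}(q)\ge(1+\alpha)(\hat a_u+\hat a_v)+2\alpha. \tag{3}$$
The right side is at most $14=L$. So we may assume $a_u,a_v<L$.

Removing $q$ splits the tree around it into a side containing $u$ and a side containing $v$. Since $q$ is unspoiled, the site of $h_u$ is on the side of $u$, and the site of $h_v$ is on the side of $v$. So any path of length below $L$ from $h_u$ to $h_v$ uses a link of $q$, from a hub $g$ adjacent to $u$ to a hub $g'$ adjacent to $v$. Its length is at least
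$$d(h_u,g)+2+d(g',h_v)\ge(a_u-1)+2+(a_v-1)=a_u+a_v. \tag{4}$$
If $\max\{a_u,a_v\}\ge5$, then $a_u+a_v\ge\hat a_u+\hat a_v+2$, and (3) follows.

Now let $a_u,a_v\le3$, and suppose that (3) fails. By parity, $d(h_u,h_v)=a_u+a_v$, so (4) is tight along a shortest path. In particular, $d(h_u,g)=a_u-1$.

We show that the view of $g$ has the label $\sigma_u$ at its centre. If $a_u=1$, then $g=h_u$ and this is clear. If $a_u=3$, consider any hub $\bar g$ that is adjacent to $u$ and at distance $2$ from $h_u$. One of two cases occurs.

- The hub $\bar g$ is joined to $h_u$ by a link of a demand that contains $u$. Then the tree path from $u$ to the site of $h_u$ starts with that demand. By compatibility, the view of $h_u$ determines the centre label of $\bar g$.
- The hub $\bar g$ is joined to $h_u$ by a switch, or by a link of a demand that does not contain $u$. Then the tree path starts with the site of $\bar g$. This site determines the centre label of $\bar g$.

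The tree path is unique, so all such hubs $\bar g$ have the same centre label. They include both $g$ and the first hub on the fixed path from $u$. Hence $g$ has centre label $\sigma_u$.

Likewise, $g'$ has centre label $\sigma_v$. Since $g$ and $g'$ are linked, Claim 3.3 contradicts the assumption that $q$ is violated. This proves (3).

By Lemma 3.5, the average cost of a demand is at least $2(1+\alpha)(1+2/e)+2\alpha-O(\varepsilon)$. Dividing by $2+2\alpha$ gives the theorem. ∎

## C Reduction from Label Cover

We use the following standard consequence of the PCP theorem and parallel repetition [ALMSS98, Raz98, Fei98].

**Theorem C.1.** *For every $\eta>0$, a polynomial-time reduction maps a 3-SAT formula to a biregular bipartite graph on $V_1\cup V_2$, with a map $\pi_{ab}:\Sigma\to\Sigma'$ for each edge $ab$. The degrees, $|\Sigma|$ and $|\Sigma'|$ are bounded in terms of $\eta$. A labeling satisfies the edge $ab$ if $\pi_{ab}$ sends the label of $a$ to the label of $b$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than an $\eta$ fraction of them.*

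Suppose the formula is unsatisfiable. Pick $b\in V_2$ uniformly, and pick two independent uniform neighbours $a,a'$ of $b$. Then any two labelings $\sigma,\sigma':V_1\to\Sigma$ satisfy
$$\Pr\big[\pi_{ab}(\sigma(a))=\pi_{a'b}(\sigma'(a'))\big]\le\eta. \tag{5}$$
Indeed, label each $b$ by $\pi_{a'b}(\sigma'(a'))$ for a random neighbour $a'$, and label $V_1$ by $\sigma$. The expected fraction of satisfied edges is the left side of (5).

*Proof of Lemma 3.2.* We fix constants $M$, $\lambda$ and $\eta\le\varepsilon$ at the end.

**The graph.** Let $Y$ consist of two copies of $V_1$. For each $b\in V_2$ and each ordered pair $(a,a')$ of neighbours of $b$, join the first copy of $a$ to the second copy of $a'$. The constraint on this edge is that the two labels have the same image under $\pi_{ab}$ and $\pi_{a'b}$, respectively.

This multigraph is regular and bipartite. Completeness is immediate, and soundness follows from (5).

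**The set system.** We use Feige's partition gadget [Fei98]. An element is a tuple $(b,a_1,\dots,a_M,\chi)$. Here $b\in V_2$, the $a_i$ are neighbours of $b$ with repetitions allowed, and $\chi:\Sigma'\to\{1,\dots,M\}$.

For $a\in V_1$ and $\sigma\in\Sigma$, the set $S_{a,\sigma}$ contains this element if, for some $i$, we have $a_i=a$ and $\chi(\pi_{ab}(\sigma))=i$. Let $k=|V_1|$. Set sizes and element frequencies are bounded in terms of $M$ and $\eta$.

*Completeness.* Given a satisfying labeling $\sigma$, take the $k$ sets $S_{a,\sigma(a)}$. An element is covered by the set of $a_i$, where $i$ is the value of $\chi$ on the label of $b$.

*Soundness.* Take $\ell=\beta k$ sets, and let $L_a$ be the list of labels $\sigma$ for which $S_{a,\sigma}$ is chosen. We may assume $\beta\le\ln(1/\varepsilon)$, since otherwise there is nothing to prove.

Pick a uniform element. By biregularity, $\mathbb E|L_{a_i}|=\beta$ for each $i$. Call $(b,a_1,\dots,a_M)$ *bad* if one of the following holds.

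- Some list $L_{a_i}$ has more than $\lambda$ labels. By Markov's inequality, this has probability at most $M\beta/\lambda$.
- All these lists have at most $\lambda$ labels, and two of the projected lists $\pi_{a_ib}(L_{a_i})$ intersect. Draw $\sigma(a)$ and $\sigma'(a)$ independently and uniformly from each nonempty list $L_a$, and apply (5). This shows that the event has probability at most $M^2\lambda^2\eta$.

If the tuple is not bad, the element is uncovered exactly when, for every $i$, the map $\chi$ avoids the value $i$ on $\pi_{a_ib}(L_{a_i})$. These conditions concern distinct points of $\Sigma'$. So they hold together with probability at least $(1-1/M)^{\sum_i|L_{a_i}|}$.

By Jensen's inequality, the uncovered fraction is at least
$$(1-1/M)^{M\beta}-M\beta/\lambda-M^2\lambda^2\eta .$$
Choose $M$ so that the first term is at least $e^{-\beta}-\varepsilon/3$ for all $\beta\le\ln(1/\varepsilon)$. Then choose $\lambda$, and finally $\eta$, so that each of the other two terms is at most $\varepsilon/3$. ∎
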